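\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\Sg}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\esc}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical radius of tubes in $M\times\rr^k$]{The critical radius of isoperimetric tubes in the product of a compact manifold with Euclidean space}
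\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed connected Riemannian manifold. We estimate sharply the radius $r_k(M)$ beyond which the tubes around $M\times\{z\}$ are the isoperimetric regions of $M\times\rr^k$. For $k\ge 6$ it is at most $k/h(M)$, where $h(M)$ is the Cheeger constant, and the factor $k$ is optimal. As $k\to\infty$, the ratio $r_k(M)^2/k$ tends to the inverse of the logarithmic Sobolev constant of $M$. Under a positive lower Ricci bound, and for $k$ above an explicit absolute constant, we obtain a bound attained by round spheres. In particular, for $m\ge 9$, all stable tubes in $\esf^m\times\rr^k$ are isoperimetric if and only if $k\ge 9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $m\ge 1$, and let $N=M\times\rr^k$. A subset of $N$ is an \emph{isoperimetric region} if it has least perimeter among the sets of its volume. A \emph{tube} is the product of $M$ with a Euclidean ball, and $T(r)$ is the tube of radius $r$ around $M\times\{0\}$. Ritor\'e and Vernadakis \cite{RV} proved that isoperimetric regions of sufficiently large volume are tubes. This paper is concerned with how large the volume has to be.

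Let $\mu$ be the Riemannian measure of $M$, normalized to have mass one, and let $\la_1(M)$ be the first positive eigenvalue of the Laplacian. The \emph{Cheeger constant} $h(M)$ is the infimum of $P(A)/|A|$, perimeter over volume, among the sets $A\subset M$ with $0<\mu(A)\le 1/2$. The \emph{logarithmic Sobolev constant} $\rho(M)$ is the largest number such that
\[
\rho(M)\int_M f\log f\,d\mu\le\frac12\int_M\frac{|\nabla f|^2}{f}\,d\mu
\]
for all smooth $f>0$ with $\int_M f\,d\mu=1$. It satisfies $0<\rho(M)\le\la_1(M)$, see \cite{Rot}. We prove:

\begin{theorem}
\label{th:main}
There is a number $r_k(M)>0$ such that $T(r)$ is isoperimetric in $M\times\rr^k$ if and only if $r\ge r_k(M)$, and all isoperimetric regions of volume greater than $|T(r_k(M))|$ are tubes. It has the following properties.
\begin{enumerate}
\item[(i)] Let $c_k=k$ for $k\ge 6$, and $c_k=8$ for $k\le 5$. Then
\[
\frac{1}{2h(M)}\le r_k(M)\le\frac{c_k}{h(M)}.
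\]
For every $k\ge 6$ and $m\ge 2$, the constant $c_k$ is the best possible.
\item[(ii)] $\displaystyle\lim_{k\to\infty}r_k(M)^2/k=1/\rho(M)$.
\item[(iii)] Assume that $m\ge 2$, $\Ric_M\ge m-1$, and $k\ge k_0(m)$, where
\[
\begin{array}{c|ccccc}
m&2&3&4&5,\dots,8&\ge 9\\ \hline
k_0(m)&17&12&11&10&9
\end{array}
\]
Then $r_k(M)^2\le (k-1)/m$, and all isoperimetric regions of volume $|T(r)|$ with $r^2\ge (k-1)/m$ are tubes.
\item[(iv)] For the unit sphere, $r_k(\esf^m)^2=(k-1)/m$ if $m\ge 2$ and $k\ge k_0(m)$, whereas $r_k(\esf^m)^2>(k-1)/m$ for all $m$ if $k\le 8$.
\end{enumerate}
\end{theorem}

For $k\ge 6$, part (i) says that a tube is isoperimetric as soon as its ratio of perimeter to volume is at most $h(M)$. No information on the curvature or the dimension of $M$ is needed. The boundary of $T(r)$ is stable exactly when $r^2\ge(k-1)/\la_1(M)$, compare \cite[\S~3]{RV}. So (ii) implies that, when $\rho(M)<\la_1(M)$ and $k$ is large, some stable tubes are not isoperimetric. By (iv), on a sphere of dimension $m\ge 9$, stability and global minimality of tubes are equivalent if and only if $k\ge 9$.

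The existence of a threshold is due to Duzaar and Steffen \cite{DS} for $k=1$, and to Ritor\'e and Vernadakis \cite{RV} and, independently, Gonzalo \cite{Gon} for all $k$. The arguments of \cite{RV} and \cite{Gon} give no value for it. Castro \cite{Cas} and Vernadakis \cite{Ver} obtained analogues for manifolds with density and for compact products. Pedrosa \cite{Ped} solved the isoperimetric problem in $\esf^m\times\rr$. Pedrosa and Ritor\'e \cite{PR} solved it in $\esf^1\times\rr^k$ for $k\le 7$, and found that unduloids appear as minimizers in high dimensions. Explicit ranges of minimality for tubes in some particular products were given by Ruiz and V\'azquez Ju\'arez \cite{RuV1,RuV2} and by Milman \cite{Mil}. Seo \cite{Seo} has recently found, for the fractional perimeter on $M\times\rr^k$, an explicit sufficient radius in terms of $\la_1(M)$; the optimal radius is not determined there. The logarithmic Sobolev constant also governs another limit, that of small volumes in high powers of $M$, see Yu \cite{Yu}. To our knowledge, the upper bound in (i) with its optimal constant, the limit (ii), the bound (iii) and the exact value in (iv) are new.

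For (i) and (ii) we reduce the problem to an inequality for the volumes of the Euclidean slices. Reductions of this type go back to Bobkov \cite{Bob}, Barthe and Maurey \cite{BM}, Ros \cite{Ros} and Morgan \cite{Mor2}. The inequality is proved by an explicit calibration in Proposition~\ref{prp:cheeger}, and by a blow-up argument in Proposition~\ref{prp:lsi}. For (iii) we work on the boundary of a symmetrized minimizer. We combine a Jacobi equation, which appears in \cite{Gon}, with several integral identities, and arrive in Proposition~\ref{prp:ricci} at a nonnegative expression with nonpositive integral. This strategy is modelled on the rigidity theorems of Gidas and Spruck \cite{GS} and Bidaut-V\'eron and V\'eron \cite{BVV} for semilinear equations. The main theorem of \cite{RV} is not used.

\bigskip

We write $P(E)$ and $|E|$ for perimeter and volume, identify sets that differ by a null set, and follow \cite{Mag} for the theory of sets of finite perimeter. Points of $N$ are written $(p,z)$, the slice of $E$ over $p$ is $E_p\subset\rr^k$, and $\omega_k$ is the volume of the unit ball of $\rr^k$. Throughout the paper,
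\[
n=k-1,\qquad \theta=\frac{k-1}{k}.
\]
Note that $P(T(r))=k\,|T(r)|/r$.

We take the following facts from \cite[\S~1]{RV} and \cite{Mor1}. Isoperimetric regions in $N$ exist for every volume and are bounded. The boundary of such a region is the union of a smooth hypersurface of constant mean curvature and a closed set of Hausdorff dimension at most $m+k-8$. If each slice $E_p$ is replaced by the centered ball of the same measure, the resulting \emph{normalized} set $\sym E$ satisfies $|\sym E|=|E|$ and $P(\sym E)\le P(E)$.

Let $\xi$ be the outer unit normal on the reduced boundary $\ptl^*E$, and $X$ its component tangent to $M$. The dilation $\varphi_s(p,z)=(p,sz)$ satisfies
\begin{equation}
\label{eq:dil}
|\varphi_s(E)|=s^k|E|,\qquad P(\varphi_s(E))=s^{k-1}\int_{\ptl^*E}\sqrt{1-(1-s^2)|X|^2}.
\end{equation}
If $X=0$ almost everywhere, then $\one_E$ does not depend on $p$, so $E=M\times F$. If moreover $E$ is isoperimetric, then $F$ is a ball and $E$ is a tube.

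Let $r_k(M)$ be the infimum of the radii $r$ for which $T(r)$ is isoperimetric. It is finite by Proposition~\ref{prp:cheeger} below. The dilation argument in the next lemma comes from \cite[\S~4]{RV}.

\begin{lemma}
\label{lem:critical}
We have $r_k(M)>0$, and $T(r)$ is isoperimetric if and only if $r\ge r_k(M)$. For $r>r_k(M)$, every isoperimetric region of volume $|T(r)|$ is a tube.
\end{lemma}

\begin{proof}
A geodesic ball of small volume $v$ has perimeter $O(v^{1-1/(m+k)})=o(v^{\theta})$. So thin tubes are not isoperimetric. By the continuity in $s$ of \eqref{eq:dil}, the set of radii for which $T(r)$ is not isoperimetric is open. Finally, let $T(sr)$ be isoperimetric for some $s<1$, and let $|E|=|T(r)|$. Then
\[
s^{k-1}P(T(r))=P(T(sr))\le P(\varphi_s(E))\le s^{k-1}P(E).
\]
Hence $T(r)$ is isoperimetric, and $P(E)=P(T(r))$ forces $X=0$.
\end{proof}

For a Lipschitz function $f\ge 0$ on $M$ we put
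\[
\A(f)=\int_{\{f>0\}}\sqrt{f^{2\theta}+k^{-2}|\nabla f|^2}\,d\mu.
\]
If $f$ is smooth and positive, the set $\{|z|^k<f(p)\}$ has volume $\omega_k|M|\int f\,d\mu$ and perimeter $k\omega_k|M|\A(f)$. Applying this to $r^kf$, we see that if $T(r)$ is isoperimetric, then
\begin{equation}
\label{eq:test}
\int_M\sqrt{f^{2\theta}+r^2k^{-2}|\nabla f|^2}\,d\mu\ge 1
\end{equation}
for all smooth $f>0$ with $\int f\,d\mu=1$. In the opposite direction we have

\begin{lemma}
\label{lem:reduction}
If $\A(f)\ge r^{k-1}$ for every Lipschitz $f\ge 0$ with $\int f\,d\mu=r^k$, then $T(r)$ is isoperimetric.
\end{lemma}

\begin{proof}
Let $|E|=|T(r)|$ and $P(E)<\infty$. Choose smooth compactly supported functions $\psi_j:N\to[0,1]$ with $\psi_j\to\one_E$ in $L^1$ and $\int|\nabla\psi_j|\to P(E)$. After passing to a subsequence, $\psi_j(p,\cdot)\to\one_{E_p}$ in $L^1(\rr^k)$ for almost every $p$. Put
\[
f(p)=\frac{|E_p|}{\omega_k},\qquad f_j(p)=\frac1{\omega_k}\int_{\rr^k}\psi_j(p,z)\,dz,\qquad g_j(p)=\frac1{k\omega_k}\int_{\rr^k}|\nabla_z\psi_j(p,z)|\,dz.
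\]
Minkowski's inequality gives
\[
k\omega_k|M|\int_M\sqrt{g_j^2+k^{-2}|\nabla f_j|^2}\,d\mu\le\int_N|\nabla\psi_j|.
\]
By lower semicontinuity and the Euclidean isoperimetric inequality, $\liminf g_j\ge f^\theta$ almost everywhere on $\{f>0\}$.

Fix a small $\delta>0$ and let $F_j=(f_j-\delta)_+$. The functions $\one_{\{F_j>0\}}(F_j^\theta-g_j)_+$ tend to zero almost everywhere. They are bounded by $1+f_j$, which converges in $L^1$, so they tend to zero in $L^1$. Hence $k\omega_k|M|\limsup\A(F_j)\le P(E)$. On the other hand, $\A(\la F_j)\le\max\{1,\la\}\A(F_j)$ for $\la>0$, and $\liminf\int F_j\,d\mu\ge r^k-\delta$. The hypothesis then gives $\liminf\A(F_j)\ge r^{k-1}(1-\delta r^{-k})$. Letting $\delta\to0$ we get $P(E)\ge P(T(r))$.
\end{proof}

\section{Tubes and the Cheeger constant}

In this section we prove the estimates in part (i) of Theorem~\ref{th:main}. The upper bound rests on an inequality in one variable.

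\begin{lemma}
\label{lem:onevar}
Let $R\ge\max\{n,5\}$ and $s_R(v)=(v^4-R^4)/(v^4+R^4)$. Then, for all $u\ge0$,
\[
u^n\sqrt{1-s_R(u)^2}+\int_R^u v^ns_R(v)\,dv\ge\frac{R^n}{k}+\frac{n\,u^k}{kR}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(u)$ be the left side minus the right side, so that $\Psi(R)=0$. Put $t=u/R$ and $w=1+t+t^2+t^3$. Since $\sqrt{1-s_R(u)^2}=2t^2/(1+t^4)$, differentiation gives
\[
\frac{R\,\Psi'(u)}{u^n}=\big(n-2s_R(u)\big)\frac{2t}{1+t^4}+R\,s_R(u)-n
=\frac{t-1}{1+t^4}\bigg[2n+w\Big(R-n-\frac{4t}{1+t^4}\Big)\bigg].
\]
It is enough to show that the bracket is positive. The identity
\[
10(1+t^4)-4tw=2(t-1)^2(3t^2+4t+3)+4
\]
shows that $4tw/(1+t^4)<10$. This settles the case $n\ge5$. If $n\le 5$, we may replace $R$ by $5$ in the bracket, which is then an affine function of $n$. It is positive at $n=5$ by the above, and at $n=0$ because $4t<5(1+t^4)$.
\end{proof}

\begin{proposition}
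\label{prp:cheeger}
If $r\ge c_k/h(M)$, then $T(r)$ is isoperimetric.
\end{proposition}

\begin{proof}
After a homothety of $N$ we may assume $h(M)=1$. By the coarea formula, $\int|\nabla g|\,d\mu\ge\int|g|\,d\mu$ for every Lipschitz function $g$ having $0$ as a median.

Let $f\ge0$ be Lipschitz with $\int f\,d\mu=r^k$. Put $u=f^{1/k}$ and let $u_0$ be a median of $u$. Consider a piecewise continuous function $s:[0,\infty)\to[-1,1]$ with $(v-u_0)\,s(v)\ge0$. Then
\[
g=\int_{u_0}^u v^n|s(v)|\,dv
\]
is a Lipschitz function of $f$ and has $0$ as a median. Moreover $|g|=\int_{u_0}^uv^ns(v)\,dv$, and $|\nabla g|=|s(u)|\,|\nabla f|/k$ almost everywhere. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:calib}
\A(f)\ge\int_M\bigg(\one_{\{u>0\}}\,u^n\sqrt{1-s(u)^2}+\int_{u_0}^uv^ns(v)\,dv\bigg)d\mu.
\end{equation}
We choose $s$ according to the size of $u_0$.

First case: $u_0\ge\max\{n,5\}$. Take $s=s_{u_0}$. As $s(0)=-1$, the characteristic function in \eqref{eq:calib} can be omitted. Lemma~\ref{lem:onevar} and the inequality between arithmetic and geometric means give
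\[
\A(f)\ge\frac1k\,u_0^n+\frac nk\,\frac{r^k}{u_0}\ge r^n.
\]

Second case: $k\ge6$ and $u_0<n$. Take $s=0$ on $[0,n]$ and $s=s_n$ on $[n,\infty)$. The integrand in \eqref{eq:calib} is at least $u^k/k$. Where $u\ge n$ this follows from Lemma~\ref{lem:onevar}, and where $u\le n$ the integrand is $u^n$. Hence $\A(f)\ge r^k/k\ge r^n$.

Third case: $k\le5$ and $u_0<5$. Take $s=0$ on $[0,u_0]$ and $s=k/r$ on $(u_0,\infty)$. Where $u\le u_0$ the integrand is at least $u^k/r$, since $u\le r$. Where $u>u_0$ it equals
\[
\frac{u^n\sqrt{r^2-k^2}+u^k-u_0^k}{r},
\]
which is at least $u^k/r$ because $\sqrt{r^2-k^2}\ge 5$. Hence $\A(f)\ge r^n$.

The result follows from Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proposition}
\label{prp:lower}
We have $r_k(M)\,h(M)\ge1/2$. For every $k\ge 1$ and $m\ge2$, the supremum of $r_k(M)\,h(M)$ over all $M$ of dimension $m$ is at least $k$.
\end{proposition}

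\begin{proof}
Let $A\subset M$ have finite perimeter and $v=\mu(A)\in(0,1)$. The product of $A$ with a ball of radius $v^{-1/k}r$ has the volume of $T(r)$. Its ratio of perimeter to volume is $P(A)/|A|+kv^{1/k}/r$. Comparing with $k/r$ for $r=r_k(M)$, we get
\begin{equation}
\label{eq:lower}
r_k(M)\ge k\,(1-v^{1/k})\,\frac{|A|}{P(A)}.
\end{equation}
The first claim follows since $k(1-v^{1/k})\ge1-v$.

For the second, give $(\rr/2\ell\mathbb{Z})\times\esf^{m-1}$ the metric $dt^2+\eps^2e^{-2|t|/(m-1)}g_{\esf^{m-1}}$, where $|t|\le\ell$. Its volume density is proportional to $e^{-|t|}$. Given a smooth function $g$, let $\bar g(t)$ be its mean on $\{t\}\times\esf^{m-1}$. The $L^1$ Poincar\'e inequality on the spheres and Fubini's theorem give, respectively,
\[
\int|g-\bar g|\,d\mu\le C_m\,\eps\int|\nabla g|\,d\mu,\qquad
\int|\bar g-\bar g(0)|\,d\mu\le\int|\bar g'|\,d\mu\le\int|\nabla g|\,d\mu.
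\]
Approximating characteristic functions, we conclude that the Cheeger constant is at least $(1+C_m\eps)^{-1}$. The set $A=\{|t|>\ell/2\}$ satisfies $\mu(A)\le e^{-\ell/2}$ and $|A|/P(A)=1-e^{-\ell/2}$. These quantities and the Cheeger constant are continuous under uniform convergence of metrics. We may therefore apply \eqref{eq:lower} to smooth approximations of the metric, and let $\eps\to0$ and $\ell\to\infty$.
\end{proof}

\section{The critical radius for large $k$}

In this section all integrals are taken over $M$ with respect to $\mu$, and $\rho=\rho(M)$. We use the Sobolev inequality $\|g\|_q\le C(\|\nabla g\|_1+\|g\|_1)$ with $q=(m+1)/m$, and the compactness of $W^{1,1}(M)\subset L^1(M)$. We also use two standard dual formulas, valid for $f,g\in L^1$ with $f\ge0$:
\begin{equation}
\label{eq:dual}
\sup_Y\int\big(-f\divv Y-f|Y|^2\big)=\int|\nabla\sqrt f|^2,\qquad
\sup_Y\int\big(-g\divv Y-|Y|^2\big)=\frac14\int|\nabla g|^2.
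\end{equation}
Here $Y$ runs over smooth vector fields, and the right sides are infinite unless $\sqrt f$, respectively $g$, belongs to $W^{1,2}$.

\begin{proposition}
\label{prp:lsi}
If $\Lambda>1/\rho$, then $T(\sqrt{\Lambda k})$ is isoperimetric for all large $k$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:reduction}, along a sequence $k\to\infty$ there are Lipschitz functions $f_k\ge0$ such that
\[
\int f_k=1,\qquad\int W_k<1,\qquad\text{where } W_k=\sqrt{f_k^{2\theta}+\Lambda|\nabla f_k|^2/k}.
\]
Put $B_k=W_k+f_k^\theta$ and $\delta_k^2=\int f_k\log f_k$. Since $k(s-s^\theta)\le s\log s$ for $s\ge0$,
\begin{equation}
\label{eq:energy}
\Lambda\int\frac{|\nabla f_k|^2}{B_k}=k\int(W_k-f_k^\theta)<k\int(f_k-f_k^\theta)\le\delta_k^2,
\end{equation}
where the quotient is taken to be zero if $B_k=0$. In particular $\delta_k>0$, and for every bounded function $\phi\ge0$,
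\begin{equation}
\label{eq:B}
\int\phi B_k\le2\int\phi f_k^\theta+\|\phi\|_\infty\,\delta_k^2/k.
\end{equation}
From $|\nabla f_k|^2/B_k\ge2\esc{Y,\nabla f_k}-B_k|Y|^2$ we deduce, for any smooth vector field $Y$,
\begin{equation}
\label{eq:Y}
\frac{\delta_k^2}{\Lambda}\ge-2\int f_k\divv Y-2\int f_k^\theta|Y|^2-\|Y\|_\infty^2\frac{\delta_k^2}{k}.
\end{equation}

We first show that $\delta_k\to0$ along a subsequence. As $\int B_k\le2$, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\begin{equation}
\label{eq:L1}
\|\nabla f_k\|_1\le C\delta_k.
\end{equation}
By the inequalities of Jensen and Sobolev,
\[
\delta_k^2\le(m+1)\log\|f_k\|_q\le(m+1)\log\big(C(1+\delta_k)\big).
\]
So $\delta_k$ is bounded, and $f_k$ is bounded in $W^{1,1}$ and in $L^q$. Along a subsequence, $f_k\to f$ in $L^1$ and almost everywhere. By uniform integrability, $f_k^\theta\to f$ in $L^1$ and $\delta_k^2\to\int f\log f$. Passing to the limit in \eqref{eq:Y} and using \eqref{eq:dual}, we get
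\[
\frac1\Lambda\int f\log f\ge2\int|\nabla\sqrt f|^2\ge\rho\int f\log f.
\]
Since $\Lambda\rho>1$, it follows that $f=1$ and $\delta_k\to0$.

Now let $g_k=(f_k-1)/\delta_k$. These functions have mean zero, and are bounded in $W^{1,1}$ by \eqref{eq:L1}. We may assume that $g_k\to g$ in $L^1$ and almost everywhere. Apply \eqref{eq:Y} to $\delta_kY$, divide by $\delta_k^2$ and pass to the limit. By \eqref{eq:dual},
\begin{equation}
\label{eq:g}
\frac1\Lambda\ge\frac12\int|\nabla g|^2\ge\frac{\la_1(M)}2\int g^2\ge\frac\rho2\int g^2.
\end{equation}

We claim that $\int g^2=2$, which contradicts \eqref{eq:g}. Let $D(s)=s\log s-s+1$. The functions $D(f_k)/\delta_k^2$ have integral one and converge almost everywhere to $g^2/2$. So it is enough to prove that they are uniformly integrable. Define $\Phi(s)=(s-1)^2/2$ for $0\le s\le 2$, and $\Phi(s)=s-3/2$ for $s\ge2$. Then
\[
|\Phi'|\le1,\qquad \Phi'(s)^2s^\theta\le4\Phi(s),\qquad \Phi\le2D\le C\,\Phi\,\big(1+\log(1+\Phi)\big).
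\]
By \eqref{eq:energy} and \eqref{eq:B},
\[
\Big(\int|\nabla\Phi(f_k)|\Big)^2\le\frac{\delta_k^2}\Lambda\int\Phi'(f_k)^2B_k\le\frac{17}{\Lambda}\,\delta_k^4.
\]
Thus $w_k=\Phi(f_k)/\delta_k^2$ is bounded in $W^{1,1}$, and hence in $L^q$. Once $\delta_k\le1$ we have $D(f_k)/\delta_k^2\le Cw_k(1+\log(1+w_k))$, and the claim follows.
\end{proof}

\section{Isoperimetric regions when $M$ has positive Ricci curvature}

In this section $m\ge2$ and $n=k-1\ge8$. We assume that
\begin{equation}
\label{eq:hyp}
\Ric_M\ge(m-1)K,\qquad mKr^2\ge n
\end{equation}
for some $K>0$, and we fix a normalized isoperimetric region $E$ with $|E|=|T(r)|$.

Let $\Sg$ be the regular part of $\ptl E$ with the axis $M\times\{0\}$ removed. It is an $O(k)$-invariant hypersurface of area $P(E)$. Its shape operator is $Av=\nabla_v\xi$, and $H=\operatorname{tr}A$ is constant. Integrals, gradients and Laplacians are taken on $\Sg$. Let $u=|z|$, and let $\ptl_u$ be the unit radial field of $\rr^k$. By symmetry, $\xi=X+c\,\ptl_u$. We have $c\ge0$ because $\varphi_s(E)\subset E$ for $s\le1$. Put
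\[
x=|X|^2=1-c^2=|\nabla u|^2.
\]
Our goal is to show that $x$ vanishes identically.

The field $(0,z)$ has divergence $k$ in $N$ and tangential divergence $k-c^2=n+x$ along $\Sg$. The first variation formula therefore gives
\[
Hk|E|=(n+\sigma)P(E),
\]
where $\sigma$ is the mean value of $x$ on $\Sg$. In particular $H>0$. As \eqref{eq:hyp} is invariant under homotheties of $N$, we may and do assume that $H=n$. Then $P(E)\le P(T(r))=k|E|/r$ yields $r\le1+\sigma/n$, and so $mK\ge n(1+\sigma/n)^{-2}\ge n-2\sigma$. Since $\sigma\int x\le\int x^2$, we obtain
\begin{equation}
\label{eq:K}
mK\int x\ge\int(nx-2x^2).
\end{equation}

We shall use the notation
\[
y=\frac1u,\qquad t=y-c,\qquad\tau=ct,\qquad\nu=\frac1{m-1},\qquad L=1+\nu=m\nu.
\]
On the tangent spaces of the $O(k)$-orbits, $A$ is multiplication by $cy$. Let $A_0$ be the restriction of $A$ to their orthogonal complement, which has dimension $m$ and contains $\nabla u$. Its trace is
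\begin{equation}
\label{eq:b}
b=n(1-cy)=n(x-\tau).
\end{equation}
Define $a=\esc{A_0\nabla u,\nabla u}/x$ where $x>0$, and $a=b/m$ where $x=0$. As $\nabla c=A_0\nabla u$, we have
\begin{equation}
\label{eq:a}
\esc{\nabla c,\nabla u}=xa,\qquad|\nabla c|^2\ge xa^2,\qquad|A_0|^2\ge a^2+\nu(b-a)^2.
\end{equation}
The functions $u$ and $c$ satisfy
\begin{equation}
\label{eq:pde}
\Delta u=nt,\qquad\Delta c+\big(|A_0|^2+\Ric_M(X,X)-nxy^2\big)\,c=0.
\end{equation}
The first equation is the formula $\Delta u=n/u-Hc$. The second one is in \cite[\S~4]{Gon}. To derive it, note that $cz_1/u$ is the normal component of a Killing field, and so lies in the kernel of $\Delta+|A|^2+\Ric_M(X,X)$. Then use $\Delta(cz_1/u)=(\Delta c-ncy^2)\,z_1/u$ and $|A|^2=|A_0|^2+nc^2y^2$.

For integrable functions $F$ and $G$ on $\Sg$, we write $F\equiv G$ if $\int F=\int G$.

\begin{lemma}
\label{lem:identities}
The function $c$ is positive on $\Sg$, the functions $y$, $a$, $b$ belong to $L^2(\Sg)$, and
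\begin{equation}
\label{eq:main}
\int\Big(a^2+\nu(b-a)^2+\frac{xa^2}{c^2}+(m-1)Kx\Big)\le\int nxy^2.
\end{equation}
Moreover, for $j=0,1,2$,
\begin{align}
\label{eq:I1}
nx^j\tau&\equiv\big(2j-(2j+1)x\big)\,x^ja,\\
\label{eq:I2}
nx^jt^2&\equiv x^{j+1}y^2+2jx^ja\tau+x^{j+1}a.
\end{align}
\end{lemma}

\begin{proof}
We cut off near $\ptl E\setminus\Sg$ as in \cite{SZ,MR}. Let $d=m+k$. The compact set $\ptl E\setminus\Sg$ consists of singular points and points of the axis, so its $(d-3)$-dimensional Hausdorff measure is zero. Cover it by finitely many open balls centered on it, with radii $\varrho_l$ such that $\sum_l\varrho_l^{d-3}<1/i$. For each ball take a $\varrho_l^{-1}$-Lipschitz function with values in $[0,1]$ that vanishes on the ball and equals $1$ outside its double. Let $\chi_i$ be the minimum of these functions. By the monotonicity formula, $\Sg$ has area at most $C\varrho^{d-1}$ in any ball of radius $\varrho$. Hence $\chi_i$ has compact support in $\Sg$, $\chi_i\to1$ pointwise on $\Sg$, and $\|\nabla\chi_i\|_2\to0$.

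By \eqref{eq:pde} and the strong maximum principle, on each component $\Sg'$ of $\Sg$ either $c>0$ or $c$ vanishes identically. In the second case $\Delta u=ny$ on $\Sg'$. Then $n\int_{\Sg'}\chi_iy=-\int_{\Sg'}\esc{\nabla\chi_i,\nabla u}\to0$, which is impossible. So $c>0$.

Multiplying $\Delta u=n(y-c)$ by $\chi_i^2y$ and integrating by parts, we get
\[
(n-1)\|\chi_iy\|_2^2\le\|\chi_iy\|_2\,\big(nP(E)^{1/2}+2\|\nabla\chi_i\|_2\big).
\]
Thus $y\in L^2$, and $b\in L^2$ by \eqref{eq:b}. Multiplying the equation for $c$ by $\chi_i^2/c$ and integrating by parts we get, for $0<\eps<1$,
\[
\int\chi_i^2\Big(|A_0|^2+\Ric_M(X,X)+(1-\eps)\frac{|\nabla c|^2}{c^2}\Big)\le\int nxy^2+\frac1\eps\int|\nabla\chi_i|^2.
\]
Let $i\to\infty$ and then $\eps\to0$. Fatou's lemma and \eqref{eq:a} give \eqref{eq:main}, and with it $a\in L^2$.

Finally, multiply $\Delta u=nt$ by $\chi_icx^j$ and by $\chi_ix^jy$, and integrate by parts. The terms containing $\nabla\chi_i$ tend to zero because $y\in L^2$. Since $\esc{\nabla x,\nabla u}=-2cxa$, we obtain
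\[
nx^j\tau\equiv(2jc^2-x)\,x^ja,\qquad nx^jyt\equiv x^{j+1}y^2+2jx^ja\,cy.
\]
The first relation is \eqref{eq:I1}. Subtracting it from the second, and using $yt=t^2+\tau$ and $cy=\tau+c^2$, we get \eqref{eq:I2}.
\end{proof}

We now introduce three constants that depend only on $m$ and $n$:
\[
\eta=\frac{n-4}{m+2},\qquad \Gamma=(n-6)(1+\eta)-\frac94\,\eta^2,\qquad\gamma=\frac{\nu n+1}{n-1}.
\]

\begin{proposition}
\label{prp:ricci}
We have $(\Gamma-n\gamma)\int x^2\le0$. In particular, $E$ is a tube if $\Gamma>n\gamma$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:identities} shows that all the expressions below are integrable. Let $\zeta=La-\nu b$, so that
\[
b=ma-(m-1)\zeta,\qquad L\big(a^2+\nu(b-a)^2\big)=\zeta^2+\nu b^2.
\]
Multiplying \eqref{eq:main} by $L$ and using \eqref{eq:K}, we find that $\int G\le0$, where
\[
G=\zeta^2+\frac{Lxa^2}{c^2}+\nu(b^2-nxy^2)+nx(1-y^2)-2x^2.
\]

\emph{Step 1.} We rewrite the third and fourth terms of $G$. The difference of \eqref{eq:I2} for $j=0$ and for $j=1$ is
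\[
n\tau^2-xy^2\equiv c^2xa-x^2y^2-2xa\tau.
\]
Together with \eqref{eq:b}, and \eqref{eq:I1} for $j=1$, this gives
\begin{align*}
b^2-nxy^2&=n^2x^2-2n^2x\tau+n(n\tau^2-xy^2)\\
&\equiv n^2x^2-2n(2-3x)xa+nc^2xa-nx^2y^2-2xa(nx-b)\\
&=n^2x^2-nx^2y^2+2xab-3nc^2xa.
\end{align*}
As $y^2=c^2+2\tau+t^2$, we also have
\[
nx(1-y^2)\equiv nx^2-2(2-3x)xa-nxt^2.
\]
Using $\nu b=La-\zeta$ we arrive at
\begin{equation}
\label{eq:G1}
\begin{split}
G\equiv{}&\zeta^2-2xa\zeta+\Big(\frac L{c^2}+2L\Big)xa^2+(\nu n^2+n-2)\,x^2\\
&-(3\nu n+4)\,xa+(3\nu n+6)\,x^2a-\nu nx^2y^2-nxt^2.
\end{split}
\end{equation}

\emph{Step 2.} We eliminate $xa$ and then $\zeta$. Inserting $n\tau=nx-ma+(m-1)\zeta$ in \eqref{eq:I1} for $j=1$, we get
\[
(m+2)\,xa\equiv nx^2+(m-1)\,x\zeta+3x^2a.
\]
The constants satisfy $3\nu n+4=(m+2)(\nu n-\eta)$ and $(m-1)(\nu n-\eta)=4+3\eta$. So \eqref{eq:G1} becomes
\begin{align*}
G\equiv{}&\zeta^2-(2a+4+3\eta)\,x\zeta+\Big(\frac L{c^2}+2L\Big)xa^2+(n\eta+n-2)\,x^2\\
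&+(6+3\eta)\,x^2a-\nu nx^2y^2-nxt^2.
\end{align*}
The sum of the first two terms is at least $-x^2(a+2+3\eta/2)^2$. Moreover $L/c^2\ge L+x$. Hence $\int G_1\le\int G\le0$, where
\[
G_1=\Gamma x^2+2x^2a+3Lxa^2-\nu nx^2y^2-nxt^2.
\]

\emph{Step 3.} We eliminate $y$ and $t$. Let $\beta=1+\gamma$, and observe that $\nu n+\beta=n\gamma$ and $Ln=\beta(n-1)$. By \eqref{eq:I2} for $j=1$, adding $\beta\,(nxt^2-x^2y^2-2xa\tau-x^2a)$ to $G_1$ does not change its integral. Thus
\[
G_1\equiv\Gamma x^2+(1-\gamma)\,x^2a+3Lxa^2-2\beta xa\tau+n\gamma\,(xt^2-x^2y^2).
\]
Now $xt^2-x^2y^2=x\tau^2-2x^2\tau-x^2+x^3$, and $nx^2\tau\equiv(4-5x)\,x^2a$ by \eqref{eq:I1} for $j=2$. Therefore
\[
G_1\equiv(\Gamma-n\gamma)\,x^2+xQ,\qquad Q=3La^2-2\beta a\tau+n\gamma\tau^2+\ell xa+n\gamma x^2,
\]
where $\ell=1-9\gamma+10\gamma x$.

\emph{Step 4.} It remains to check that $Q\ge0$. Completing the squares,
\[
n\gamma\,Q\ge\Big(3\beta\gamma(n-1)-\beta^2-\frac{\ell^2}4\Big)a^2.
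\]
Since $n\ge8$ and $\nu\le1$, we have $\gamma\le9/7$ and $\gamma(n-1)\ge\max\{1,7\gamma\}$. Also $1-9\gamma\le\ell\le\beta$. If $\gamma\le1/4$, then $|\ell|\le\beta$ and the coefficient of $a^2$ is at least $3\beta-5\beta^2/4>0$. If $\gamma>1/4$, then $|\ell|\le9\gamma-1$ and the coefficient is at least
\[
21\gamma(1+\gamma)-(1+\gamma)^2-\frac{(9\gamma-1)^2}4=\frac{94\gamma-\gamma^2-5}4>0.
\]

This proves the inequality. If $\Gamma>n\gamma$, then $X=0$ on $\Sg$, and $E$ is a tube.
\end{proof}

\begin{lemma}
\label{lem:table}
If $k\ge k_0(m)$, then $\Gamma>n\gamma$.
\end{lemma}

\begin{proof}
Regard $n\ge8$ as a real variable. Since $m+2\ge4$,
\[
\frac{\ptl\Gamma}{\ptl n}=1+\eta+\frac{n-6}{m+2}-\frac{9\eta}{2(m+2)}\ge1+\frac{n-6}{m+2}-\frac\eta8>1.
\]
The derivative of $n\gamma=\nu n+L+L/(n-1)$ is less than $\nu\le1$. So it is enough to consider $n=k_0(m)-1$.

For $(m,n)=(2,16)$, $(3,11)$ and $(4,10)$, the values of $\Gamma$ are $19.75$, $7.59$ and $5.75$. The corresponding values of $n\gamma$ are $272/15$, $7.15$ and $130/27$, which are smaller.

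For $5\le m\le8$ and $n=9$ we have $1/2\le\eta\le5/7$. Hence $\Gamma=3+\eta(3-9\eta/4)>3.69$, while $n\gamma\le117/32<3.66$.

For $m\ge9$ and $n=8$ we have $\eta\le4/11$ and $8\nu\le11\eta/4$. Hence $n\gamma\le(8+22\eta)/7<2+\eta\le\Gamma$.
\end{proof}

Some restriction on $k$ is necessary, as the following fourth order expansion shows. For the circle, computations of this kind are known from the study of nearly cylindrical unduloids, see Hartley \cite{Har}.

\begin{proposition}
\label{prp:small}
If $m\ge 1$, $2\le k\le8$ and $r^2=(k-1)/m$, then $T(r)$ is not isoperimetric in $\esf^m\times\rr^k$.
\end{proposition}

\begin{proof}
Let $\phi$ be a coordinate function on $\esf^m$, let $\psi=\phi^2-1/(m+1)$, and take $f=1+g$ with $g=s\phi+\alpha s^2\psi$. Here $r^2/k^2=\theta(1-\theta)/m$. Up to an error $O(s^5)$, the left side of \eqref{eq:test} is $1$ plus $\theta(1-\theta)$ times the integral of
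\begin{align*}
&-\frac{g^2}2+\frac{2-\theta}6\,g^3-\frac{(2-\theta)(3-\theta)}{24}\,g^4\\
&\qquad+\frac{|\nabla g|^2}{2m}\Big(1-\theta g+\frac{\theta(\theta+1)}2\,g^2\Big)-\frac{\theta(1-\theta)}{8m^2}\,|\nabla g|^4.
\end{align*}
The functions $\phi$ and $\psi$ are eigenfunctions with eigenvalues $m$ and $2(m+1)$, and $|\nabla\phi|^2=1-\phi^2$. With $\kappa=(m+1)(m+3)$, we have
\[
\int\phi^4\,d\mu=\frac3\kappa,\qquad\int|\nabla\phi|^4\,d\mu=\frac{m(m+2)}\kappa,\qquad\int\psi^2\,d\mu=\frac{2m}{(m+1)\kappa}.
\]
The terms of order $s^2$ and $s^3$ integrate to zero. The coefficient of $s^4$ in the integral is $\kappa^{-1}$ times
\[
\frac{m+2}{m+1}\,\alpha^2+\frac{2m-(3m+1)\theta}{m+1}\,\alpha+\frac{\theta^2+7\theta-6}8-\frac{\theta(1-\theta)(m+2)}{8m}.
\]
The minimum of this expression over $\alpha$ is $q_m(k)/(4k^2)$, where
\begin{equation}
\label{eq:q}
q_m(k)=\frac{k(k-10)}{m+2}+\frac{k(m-1)+m+1}m-\frac{(3m+1)^2}{(m+1)(m+2)}.
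\end{equation}
The polynomial $q_m$ is convex, and
\[
q_m(2)\le q_m(8)=\frac{5m+1}{(m+1)(m+2)}-\frac7m<0.
\]
Hence $q_m(k)<0$ for $2\le k\le8$, and \eqref{eq:test} fails for the optimal $\alpha$ and small $s\neq 0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

The first assertion is Lemma~\ref{lem:critical}, and (i) follows from Propositions~\ref{prp:cheeger} and~\ref{prp:lower}.

To prove (ii), fix a smooth nonconstant $f>0$ with $\int f\,d\mu=1$. From \eqref{eq:test} with $r=r_k(M)$ we get
\begin{equation}
\label{eq:beckner}
k\Big(1-\int_Mf^\theta\,d\mu\Big)\le\frac{r_k(M)^2}{2k}\int_M\frac{|\nabla f|^2}{f^\theta}\,d\mu.
\end{equation}
As $k\to\infty$, the left side tends to $\int f\log f\,d\mu$, and the last integral tends to $\int|\nabla f|^2/f\,d\mu$. Since $f$ is arbitrary, $\liminf r_k(M)^2/k\ge1/\rho(M)$. Proposition~\ref{prp:lsi} gives $\limsup r_k(M)^2/k\le1/\rho(M)$.

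To prove (iii), let $r^2\ge(k-1)/m$ and let $E$ be an isoperimetric region of volume $|T(r)|$. Then $\sym E$ is isoperimetric as well, and \eqref{eq:hyp} holds with $K=1$. Proposition~\ref{prp:ricci} and Lemma~\ref{lem:table} show that $\sym E=T(r)$. So $T(r)$ is isoperimetric, and almost every slice of $E$ has measure $\omega_kr^k$. By slicing and the Euclidean isoperimetric inequality,
\[
P(E)\ge\int_{\ptl^*E}\sqrt{1-|X|^2}=|M|\int_MP(E_p)\,d\mu(p)\ge P(T(r))=P(E).
\]
Hence $X=0$ almost everywhere, and $E$ is a tube.

Finally, take $f=1+s\phi$ in \eqref{eq:beckner}, where $\phi$ is an eigenfunction for $\la_1(M)$, and let $s\to0$. This gives the stability bound $r_k(M)^2\ge(k-1)/\la_1(M)$. Since $\la_1(\esf^m)=m$, the equality in (iv) follows from (iii). The strict inequality follows from Proposition~\ref{prp:small} for $2\le k\le8$, and from $r_1(\esf^m)>0$ for $k=1$. \qed

\begin{remark}
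We do not claim that $c_k$ is optimal for $k\le5$, or that $k_0(m)$ is optimal for $2\le m\le8$. By \eqref{eq:q} we have $q_2(9)=-1/3$, so the equality in (iv) also fails in $\esf^2\times\rr^9$. For the other pairs with $2\le m\le8$ and $9\le k<k_0(m)$, and for the circle in high dimensions, the exact value of $r_k(\esf^m)$ is not determined here.
\end{remark}

\end{document}
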